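\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\re}{\mathfrak{Re}\,}
\newcommand{\im}{\mathfrak{Im}\,}

\title{Optimal volume bounds for the Bridgeland stability of Gieseker stable sheaves on K3 surfaces and two applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit volume above which Gieseker stability and Bridgeland stability agree on a polarized K3 surface, with no assumption on the Picard number or the first Chern class.
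The bound is attained for every rank and every dimension of the moduli space.
For fixed discriminant it is linear in the rank, except for an explicit class of Mukai vectors where quadratic growth does occur.
For large rank we find the best possible bound, both for Picard number one and for all K3 surfaces of a given degree.
We deduce a sharp vanishing theorem and a restriction theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a complex projective K3 surface.
Bridgeland \cite{Bri,Bri2} attached a stability condition $\sigma_{(\beta,\omega)}$ on the derived category $D(X)$ to an $\bb R$-divisor $\beta$ and a suitable ample $\bb R$-divisor $\omega$.
He proved that, for sheaves of slope greater than $\beta\omega$, it gives back twisted Gieseker stability when the volume $\omega^2$ is large.
We ask how large the volume has to be.

Let $L$ be ample and let $E$ be a Gieseker stable sheaf with rank $r$ and Mukai vector $v$.
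When $c_1(E)$, $\beta$ and $\omega$ are multiples of $L$, Kawatani \cite[Theorems 4.4 and 4.10]{Kaw} proved the $\sigma_{(\beta,\omega)}$-stability of $E$ above an explicit parabola, together with a dual statement for $\mu$-stable locally free sheaves.
Maciocia \cite{Mac} showed that the walls are nested semicircles of bounded size.
Effective bounds were given by Bayer and Macr\`i \cite[Section 9]{BM1}, Sun \cite[Theorem 1.3]{Sun} and Feyzbakhsh \cite[Section 3]{Fey}.
These combine the Bogomolov inequality with the distance from the slope of $E$ to the next possible slope.
As bounds in terms of $v$, they require a volume at least quadratic in $r$ when $v^2$ and $L^2$ are fixed.
Coskun and Huizenga \cite{CH} found the largest wall for fixed $r$ and $c_1$ and sufficiently large discriminant.
The walls which destabilize the general sheaf are studied in \cite{CNY,Yos2}.

Our first aim is an optimal bound, valid for all stable sheaves.
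It is given in Theorem \ref{main}, where the Picard number, $c_1(E)$ and $\beta$ are arbitrary.
Let us describe it when $\NS(X)=\bb ZL$ and $r\geq 2$.
Put $q=v^2$.
We say that $v$ is of torsion type if $q>0$ and the reflection of $v$ in some $(-2)$-vector has rank zero.
This forces $q/L^2$ to be a square number.
If $v$ is not of torsion type, the theorem shows that the two stabilities agree as soon as
\[
\omega^2>\max\Bigl\{2+\frac{(r-1)^2}{2r+q},\ \
\frac{q}{L^2}\Bigl(2+\frac{(r-1)^2}{2r+L^2}\Bigr),\ \
\frac{q(q+8)}{4L^2}\Bigr\}.
\]
The right hand side is linear in $r$.
The theorem itself is slightly finer, and its bound is attained for every pair $(r,q)$ (Theorem \ref{sharp}).

For large rank we can say more.
If $q\leq 0$ or $r\geq q^4$, the first term alone is enough (Theorem \ref{large1}).
For instance a spherical sheaf of rank $r$ is stable whenever $\omega^2>(r+3)/2$.
For vectors of torsion type the answer is $2+r^2/q$.
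Theorem \ref{large2} treats all polarized K3 surfaces of a given degree, which is the setting of \cite[Theorem 4.4]{Kaw}.
If $L^2\geq4$, $r$ is large and $v$ is not of torsion type, the answer there is
\[
2-\eta+\frac{((2-\eta)r-\eta)^2}{4(q+\eta r)},\qquad \eta=\frac1{L^2},
\]
and the extremal surfaces are elliptic.
Each of these three values is attained for infinitely many ranks.

Our second aim is to give two applications.
Theorem \ref{vanish} is a vanishing theorem for $H^1$, which is sharp for spherical sheaves of every rank $r\geq2$.
Theorem \ref{restrict} is a restriction theorem.
For Picard number one it shows, for example, that a $\mu$-stable locally free sheaf of rank $r$ with $v^2\leq 0$ stays stable on every integral curve of arithmetic genus at least $r+4$.
This fails for genus $r$.

We close with the method and its sources.
Section \ref{crit} reduces the problem to decompositions $v=w+u$ with $w^2,u^2\geq-2$.
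For primitive $v$ and general walls, a finer description is due to Bayer and Macr\`i \cite[Theorem 5.7]{BM2}; see also \cite{MYY}.
We regard the criterion as a tool, and prove it directly because we need it without these hypotheses.
The new point is the identity $k^2=j^2q+r\ell$ of Lemma \ref{ident}, where $j$ is the rank of $w$, $k$ measures the difference of slopes, and $\ell$ lies in a discrete group.
Unless $\ell=0$, it prevents $j$ and $k$ from both being small when $r$ is large.
We do not claim that the closed formula is exact for each individual $v$.
When there are no properly semistable sheaves, the exact value is the lattice-theoretic number $\tau(v)$ of Proposition \ref{tau}.

\section{Review of stability for sheaves}

We write elements of $\mca N(X)=\bb Z\oplus\NS(X)\oplus\bb Z$ as $z=r_z\oplus\delta_z\oplus s_z$.
The Mukai pairing is $\langle z,z'\rangle=\delta_z\delta_{z'}-r_zs_{z'}-r_{z'}s_z$.
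The Mukai vector $v(E)=ch(E)\sqrt{td_X}$ satisfies $\chi(E,F)=-\langle v(E),v(F)\rangle$.
If $E$ lies in the heart of a $t$-structure and $\Hom(E,E)=\bb C$, then $v(E)^2\geq-2$ by Serre duality.

For $\beta\in\NS(X)_{\bb R}$ put $s_z^\beta=s_z-\beta\delta_z+r_z\beta^2/2$.
For an ample $\omega$ put $\mu_\omega(z)=\omega\delta_z/r_z$.
A torsion free sheaf $E$ is \textit{$(\beta,\omega)$-twisted stable} if
\[
\bigl(\mu_\omega(F),\,s_F^\beta/r_F\bigr)<\bigl(\mu_\omega(E),\,s_E^\beta/r_E\bigr)
\]
in the lexicographic order for all subsheaves $0\neq F\subsetneq E$.
For $\beta\in\bb R\omega$ this is Gieseker stability.
A $\mu_\omega$-stable sheaf is twisted stable for every $\beta$.

Let $L$ be ample and let $M_L(v)$ be the moduli space of Gieseker semistable sheaves with Mukai vector $v$.
We shall use the condition
\begin{itemize}
\item[(S)] $M_L(v)$ is not empty and consists of stable sheaves.
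\end{itemize}

\begin{lem}\label{exist}
Let $v=r\oplus nL\oplus s$ with $r>0$ and $v^2\geq-2$.
Then {\rm (S)} holds if $\NS(X)=\bb ZL$ and $v$ is primitive.
It holds on any $X$ if $\gcd(r,nL^2,s)=1$.
\end{lem}

\begin{proof}
In both cases the triple $(r_F,L\delta_F,s_F)$ of a sheaf $F$ of smaller positive rank cannot be proportional to that of $v$.
So semistable sheaves are stable.
For Picard number one, the non-emptiness is the theorem of Mukai, Kuleshov and Yoshioka; see \cite[Theorem 8.1]{Yos} and \cite[Section 6]{BM1}.
The general case follows by deforming $(X,L)$ to Picard number one, since the relative moduli space is proper \cite[Theorem 4.3.7]{HL}.
\end{proof}

The following computation goes back to Mukai.

\begin{lem}[{\cite[proof of Theorem 4.1]{KLS}}]\label{mukai}
Assume {\rm (S)} and $v^2\geq0$, and let $F\in M_L(v)$.
There are a smooth projective variety $S$ and a flat family $\mca E$ on $S\times X$ of members of $M_L(v)$ such that
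$\mathbf R\pi_{S*}\mathbf R\mca Hom(\pi_X^*F,\mca E)[1]$ has non-zero Chern class $c_{v^2+2}$ in $H^*(S,\bb Q)$.
\end{lem}

\section{Review of Bridgeland's stability conditions}

Let $\mca T$ be the category of sheaves all of whose non-zero torsion free quotients have $\mu_\omega>\beta\omega$.
Let $\mca F$ be the category of torsion free sheaves all of whose non-zero subsheaves have $\mu_\omega\leq\beta\omega$.
The heart $\mca A_{(\beta,\omega)}$ consists of the complexes with $H^0\in\mca T$, $H^{-1}\in\mca F$ and no other cohomology.
The central charge is
\[
Z_{(\beta,\omega)}(z)=\langle e^{\beta+\sqrt{-1}\omega},z\rangle
=\frac{r_z\omega^2}{2}-s_z^\beta+\sqrt{-1}\,\omega(\delta_z-r_z\beta).
\]
Suppose that $Z_{(\beta,\omega)}(z)\notin\bb R_{\leq0}$ whenever $z^2=-2$ and $r_z>0$.
This always holds if $\omega^2>2$.
Then $\sigma_{(\beta,\omega)}=(\mca A_{(\beta,\omega)},Z_{(\beta,\omega)})$ is a locally finite stability condition \cite{Bri2}.
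As in \cite{Kaw}, $V(X)$ denotes the set of these stability conditions.
If $\sigma_{(\beta,\omega)}\in V(X)$ and $t\geq1$, then $\sigma_{(\beta,t\omega)}$ is in $V(X)$ and has the same heart.
The semistable objects of phase $\phi$ form an abelian category $\mca P(\phi)$ of finite length, whose simple objects are the stable ones.

\begin{prop}\label{facts}
Let $\sigma=\sigma_{(\beta,\omega)}=(\mca A,Z)\in V(X)$.

$(1)$ {\rm (\cite[Lemma 8.2]{Bri2})} Only finitely many $z\in\mca N(X)$ with $z^2\geq-2$ have $Z(z)$ in a given bounded set.

$(2)$ {\rm (\cite[Theorem 6.8]{BM1})} If $z^2\geq-2$ and $\im Z(z)>0$, there is a $\sigma$-semistable object of $\mca A$ with Mukai vector $z$.

$(3)$ {\rm (\cite[Proposition 2.11]{BM2})} An object is $\sigma_{(\beta,\omega)}$-stable if and only if its derived dual is $\sigma_{(-\beta,\omega)}$-stable.
\end{prop}

\section{A numerical criterion for stability}\label{crit}

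In this section we fix $\sigma=\sigma_{(\beta,\omega)}=(\mca A,Z)\in V(X)$ and $v=r\oplus\delta\oplus s$ with $r>0$ and $\mu_\omega(v)>\beta\omega$.
For $t\geq1$ we write $\sigma_t=\sigma_{(\beta,t\omega)}=(\mca A,Z_t)$.
Put
\[
\lambda(w)=\im Z(w),\qquad k_\omega(w)=r_w\lambda(v)-r\lambda(w)=\omega(r_w\delta-r\delta_w).
\]
Following \cite{Kaw}, we compare phases by means of
\begin{equation}\label{N}
\begin{split}
N_w(t)&=\lambda(v)\,\re Z_t(w)-\lambda(w)\,\re Z_t(v)\\
&=\frac{t^2\omega^2}{2}k_\omega(w)+\lambda(w)s_v^\beta-\lambda(v)s_w^\beta .
\end{split}
\end{equation}
This is additive in $w$ and affine in $t^2$.
An object $E\in\mca A$ with $v(E)=v$ is $\sigma_t$-stable if and only if $N_A(t)>0$ for all subobjects $0\neq A\subsetneq E$.
We call $E$ \textit{$\sigma_\infty$-stable} if each such $A$ has $N_A(t)>0$ for $t\gg0$.
Note that a non-zero $A\in\mca A$ with $\lambda(A)=0$ has $N_A(t)<0$ for all $t\geq1$.

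The first lemma is a form of \cite[Proposition 14.2]{Bri2} and \cite[Lemma 4.1]{Kaw}.

\begin{lem}\label{infty}
An object $E\in\mca A$ with $v(E)=v$ is $\sigma_\infty$-stable if and only if it is a $(\beta,\omega)$-twisted stable sheaf.
\end{lem}

\begin{proof}
If $r_A>0$, then by (\ref{N}) the positivity of $N_A(t)$ for $t\gg0$ is exactly the inequality defining twisted stability.

Let $E$ be twisted stable and let $0\neq A\subsetneq E$ in $\mca A$.
Then $A$ is a sheaf, and the kernel $K$ of the sheaf map $A\to E$ lies in $\mca F$.
If $K=0$, then $A$ is a proper subsheaf and we are done.
Otherwise $k_\omega(K)>0$.
Since $k_\omega(A/K)\geq0$ by the $\mu_\omega$-semistability of $E$, we get $k_\omega(A)>0$.

Conversely let $E$ be $\sigma_\infty$-stable.
Every non-zero subobject $A$ has $\lambda(A)>0$ and $k_\omega(A)\geq0$, and hence $r_A>0$.
So $H^{-1}(E)[1]=0$ and the sheaf $E$ has no torsion.
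Any subsheaf of $E$ lying in $\mca T$ is a subobject in $\mca A$.
Applying this to the first Harder--Narasimhan factor for $\mu_\omega$, we see that $E$ is $\mu_\omega$-semistable.
Applying it to the subsheaves of slope $\mu_\omega(E)$, we see that $E$ is twisted stable.
\end{proof}

In the next lemma we choose a subobject which is as close as possible to destabilizing.
This is a familiar device; compare \cite[Section 9]{BM2}.

\begin{lem}\label{two}
Let $E\in\mca A$ with $v(E)=v$ be $\sigma_{t_1}$-stable but not $\sigma_{t_2}$-stable, where $1\leq t_1\leq\infty$ and $1\leq t_2<\infty$.
Then there are $t_0\geq1$ and a decomposition $v=w+u$ in $\mca N(X)$ such that
\[
w^2,u^2\geq-2,\qquad \lambda(w),\lambda(u)>0,\qquad k_\omega(w)>0,\qquad N_w(t_0)=0.
\]
\end{lem}

\begin{proof}
All non-zero subobjects of $E$ have $\lambda>0$.
Hence the maximal $\sigma_{t_2}$-phase $\phi^+$ of $E$ is less than $1$.
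Let $\Sigma$ be the set of Mukai vectors $z$ of subobjects $0\neq A\subsetneq E$ with $z^2\geq-2$ and $N_z(t_2)\leq0$.
It contains the vector of a stable subobject of the first Harder--Narasimhan factor of $E$.
For $z\in\Sigma$, the phase of $Z_{t_2}(z)$ lies between that of $Z_{t_2}(v)$ and $\phi^+$, and $\lambda(z)\leq\lambda(v)$.
So $\Sigma$ is finite by Proposition \ref{facts} (1).

For $z\in\Sigma$ the function $N_z$ has a unique zero between $t_2$ (included) and $t_1$ (excluded).
Let $t_0$ be the one of these zeros nearest to $t_1$.
Then $E$ is not $\sigma_{t_0}$-stable.
It is $\sigma_{t_0}$-semistable, because a $\sigma_{t_0}$-stable subobject with $N_A(t_0)<0$ would give an element of $\Sigma$ whose zero is nearer to $t_1$.

We now work in the category $\mca P(\phi)$ of $\sigma_{t_0}$ which contains $E$.
There $N_A(t)=(t^2-t_0^2)\omega^2k_\omega(A)/2$.
Let $\vartheta=\pm k_\omega$, with the sign of $t_1-t_0$.
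Then $\vartheta(E)=0$, and $\vartheta$ is positive on the non-zero proper subobjects of $E$.
It takes finitely many values on them, since $E$ has finite length.
Choose such a subobject $A$ with $\vartheta(A)$ minimal.

Suppose that $A$ has an endomorphism which is neither zero nor invertible.
Its kernel and image are non-zero proper subobjects of $E$, and their values of $\vartheta$ add up to $\vartheta(A)$.
This contradicts the minimality, so $\Hom(A,A)=\bb C$.
In the same way $-\vartheta$ is positive on the non-zero proper quotients of $E$ and is minimal at $E/A$.
Using the image and the cokernel, we get $\Hom(E/A,E/A)=\bb C$.
Thus $v(A)^2\geq-2$ and $v(E/A)^2\geq-2$.
Both vectors have $\lambda>0$ because $0<\phi<1$.
We take for $w$ the one with $k_\omega>0$.
\end{proof}

\begin{dfn}
A vector $w\in\mca N(X)$ \textit{destabilizes $v$ at $\sigma$} if
\[
w^2\geq-2,\quad (v-w)^2\geq-2,\quad 0<\lambda(w)<\lambda(v),\quad k_\omega(w)>0,\quad N_w(1)\leq0.
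\]
\end{dfn}

\begin{thm}\label{criterion}
$(1)$ Assume that no vector destabilizes $v$ at $\sigma$.
Then the $\sigma$-stable objects of $\mca A$ with Mukai vector $v$ are exactly the $(\beta,\omega)$-twisted stable sheaves with Mukai vector $v$.

$(2)$ Assume that $\beta,\omega\in\bb RL$ and that {\rm (S)} holds.
If some vector destabilizes $v$ at $\sigma$, then some $E\in M_L(v)$ is not $\sigma$-stable.
\end{thm}

\begin{proof}
Suppose that the first assertion fails.
By Lemma \ref{infty} we can apply Lemma \ref{two}, either with $t_1=\infty$ and $t_2=1$, or with $t_1=1$ and $t_2$ large.
The resulting $w$ has $N_w(1)\leq N_w(t_0)=0$, so it destabilizes $v$.

For the second assertion, let $w$ destabilize $v$ and take $t_0\geq1$ with $N_w(t_0)=0$.
Suppose that every $E\in M_L(v)$ is $\sigma$-stable.
Since $E$ is also $\sigma_\infty$-stable and (\ref{N}) is affine in $t^2$, it is $\sigma_{t_0}$-stable.
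By Proposition \ref{facts} (2) there are $\sigma_{t_0}$-semistable objects $A$ and $A'$ with vectors $w$ and $v-w$.
They have the same phase as $E$ and smaller $\lambda$, so $E$ is not among their stable factors.
Put $G=A\oplus A'$.
Then $\Hom(G,E)=\Hom(E,G)=0$, and $\mathbf R\Hom(G,E)$ is concentrated in degree $1$, where it has dimension $v^2$.
In particular $v^2\geq0$.

For the family $\mca E$ of Lemma \ref{mukai}, the complex $\mathbf R\pi_{S*}\mathbf R\mca Hom(\pi_X^*G,\mca E)[1]$ is therefore a vector bundle of rank $v^2$.
Its class $c_{v^2+2}$ vanishes.
By the Grothendieck--Riemann--Roch theorem this class depends only on $v(G)=v$.
This contradicts Lemma \ref{mukai}.
\end{proof}

\section{Explicit regions of stability}

We now turn the criterion into a closed formula.
Fix an ample line bundle $L$ and $B\in\NS(X)_{\bb R}$ with $BL=0$.
Put $H=L/\sqrt{L^2}$ and $\sigma_{x,y}=\sigma_{(B+xH,\,yH)}$ for $y>0$, so that $\omega^2=y^2$.
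Every $\beta$ has the form $B+xH$, and $B=0$ gives the half plane considered in \cite{Kaw}.
For $z\in\mca N(X)$ we put
\[
m_z=H\delta_z,\qquad \nu_z=\delta_z-r_zB-m_zH,\qquad Q(z)=m_z^2-2r_zs_z^B=z^2-\nu_z^2 .
\]
The Hodge index theorem gives $Q(z)\geq z^2$.
We write $Q(z,z')$ for the associated bilinear form.
The central charge of $\sigma_{x,y}$ is
\begin{equation}\label{Z}
Z_{x,y}(z)=-s_z^B+xm_z+\frac{r_z}{2}(y^2-x^2)+\sqrt{-1}\,y(m_z-r_zx).
\end{equation}
For $r_z\neq0$ this gives
\begin{equation}\label{ReZ}
2r_z\,\re Z_{x,y}(z)=Q(z)+r_z^2y^2-(m_z-r_zx)^2 .
\end{equation}
From now on $v=r\oplus\delta\oplus s$ satisfies $r>0$ and $v^2\geq-2$.
We put
\[
\mu=m_v/r,\qquad q=Q(v)\geq-2 .
\]
If $B=0$ and $\delta\in\bb QL$, then $q=v^2$.

Let $w\in\mca N(X)$ with $k_H(w)=r_wm_v-rm_w>0$.
There are unique real numbers $c=c_w$ and $\Omega=\Omega_w$ such that
\begin{equation}\label{circle}
s_z^B=cm_z+\frac{r_z}{2}(\Omega-c^2)\qquad\text{for } z=v,\,w.
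\end{equation}
Put $I(z)=m_z-cr_z$.
For $z$ in the span of $v$ and $w$, substitution of (\ref{circle}) gives
\begin{gather}
Q(z)=I(z)^2-\Omega r_z^2,\label{QI}\\
\re Z_{x,y}(z)=(x-c)(m_z-r_zx)+\frac{r_z}{2}\bigl((x-c)^2+y^2-\Omega\bigr).\label{wall}
\end{gather}

\begin{dfn}
Let $\mca W(v)$ be the set of $w\in\mca N(X)$ with
\[
w^2\geq-2,\quad(v-w)^2\geq-2,\quad k_H(w)>0,\quad \Omega_w>2,\quad 0<I(w)<I(v).
\]
Let $\tau(v)$ be the supremum of $2$ and the numbers $\Omega_w$ for $w\in\mca W(v)$.
Let $\tau^\vee(v)$ be the same number formed with $r\oplus(-\delta)\oplus s$ and $-B$.
For $T\geq2$ we put
\[
R_T=\Bigl\{(x,y)\Bigm| y>\sqrt2,\ \ \bigl(|x-\mu|-\sqrt{T+q/r^2}\bigr)^2+y^2>T\Bigr\}.
\]
\end{dfn}

The region $R_T$ contains the half plane $\omega^2>T$.

\begin{prop}\label{tau}
$(1)$ Let $T\geq\tau(v)$, $(x,y)\in R_T$ and $x<\mu$.
Then the $\sigma_{x,y}$-stable objects of the heart with Mukai vector $v$ are exactly the $(B,L)$-twisted stable sheaves with Mukai vector $v$.

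$(2)$ Let $T\geq\tau^\vee(v)$, $(x,y)\in R_T$ and $x>\mu$.
Then every $\mu_L$-stable locally free sheaf with Mukai vector $v$ is $\sigma_{x,y}$-stable.

$(3)$ Assume $B=0$ and {\rm (S)}.
Then $\tau(v)$ is the least $T\geq2$ such that all $E\in M_L(v)$ are $\sigma_{x,y}$-stable whenever $x<\mu$ and $y^2>T$.
\end{prop}

\begin{proof}
Suppose that $w$ destabilizes $v$ at a point $\sigma_{x,y}$ as in (1).
By (\ref{wall}), the condition $N_w(1)\leq0$ means $(x-c)^2+y^2\leq\Omega$.
In particular $\Omega>2$.
Let $z$ be $w$ or $v-w$.
Then $I(z)-r_z(x-c)=m_z-r_zx>0$.
If $r_z\neq0$, then (\ref{QI}) gives
\[
I(z)^2\geq Q(z)+r_z^2y^2+r_z^2(x-c)^2>r_z^2(x-c)^2 .
\]
So $I(z)>0$ in every case.
Hence $w\in\mca W(v)$ and $\Omega\leq T$.

By (\ref{QI}) we have $\mu-c=\sqrt{\Omega+q/r^2}$.
Consider the function
\[
f(a)=y^2+(\mu-x)^2+q/r^2-2a(\mu-x).
\]
It is decreasing and $f(\mu-c)=(x-c)^2+y^2-\Omega\leq0$.
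Thus $f(\sqrt{T+q/r^2})\leq0$, which contradicts $(x,y)\in R_T$.
So (1) follows from Theorem \ref{criterion} (1).

The assertion (2) follows from (1) for the dual sheaf and Proposition \ref{facts} (3).
Finally, by (\ref{wall}) any $w\in\mca W(v)$ destabilizes $v$ at $\sigma_{c,\sqrt\Omega}$, and $c<\mu$.
So (3) follows from (1) and Theorem \ref{criterion} (2).
\end{proof}

It remains to estimate $\tau(v)$.
To a vector $w$ with $k_H(w)>0$ we attach the numbers
\[
j=r_w,\quad k=k_H(w),\quad b=-Q(w),\quad p=Q(v,w),\quad \ell=-br-2jp .
\]

\begin{lem}\label{ident}
We have
\begin{gather}
k^2=j^2q+r\ell,\qquad bk^2+\ell^2=j(jbq-2p\ell),\label{id1}\\
2kI(w)=br-\ell,\quad jI(v)=k+rI(w),\quad rI(v-w)=k+(r-j)I(v),\label{id2}
\end{gather}
and, if $j\neq0$,
\begin{equation}\label{id3}
\Omega=\frac{p^2+bq}{k^2}=\frac{b}{j^2}+\frac{(br-\ell)^2}{4j^2k^2}.
\end{equation}
If $w\in\mca W(v)$, then $j\geq1$, $b\leq2$ and $\ell<br$.
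\end{lem}

\begin{proof}
The vector $z=jv-rw$ has rank $0$ and $I(z)=m_z=k$.
This gives the last two equalities in (\ref{id2}).
By (\ref{QI}) we have $Q(z)=k^2$ and $Q(z,w)=kI(w)$.
Expanding the left hand sides, we obtain the first equalities in (\ref{id1}) and (\ref{id2}).
The second equality in (\ref{id1}) follows from the first and $br+\ell=-2jp$.
Again by (\ref{QI}), we have $Q(v,w)^2-Q(v)Q(w)=\Omega k^2$ and $\Omega j^2=b+I(w)^2$.
This is (\ref{id3}).
The last assertion follows from (\ref{id2}) and $Q(w)\geq w^2$.
\end{proof}

\begin{dfn}
The vector $v$ is \textit{of torsion type} if $q>0$ and there is $w\in\mca N(X)$ with $-2\leq w^2\leq Q(w)<0$ and $rQ(w)=2r_wQ(v,w)$.
\end{dfn}

The last equation says that the reflection of $v$ in $w$ with respect to $Q$ has rank zero.
In that case $r_w^2q=k_H(w)^2$, so $qL^2$ is the square of a non-zero rational number.
If $\NS(X)=\bb ZL$, then $w^2=-2$ and the reflection is integral, so $q/L^2$ is the square of a positive integer.
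An example is $v=r\oplus nL\oplus0$ with $n\neq0$ and $w=v(\mca O_X)$.

We choose constants $h>0$ and $\eta\geq0$ with the following properties.
\begin{itemize}
\item $k_H(w)^2\geq h$ whenever $k_H(w)\neq0$.
\item $Q(\mca N(X))\subset\eta\bb Z$, or $\eta=0$.
\end{itemize}
One can always take $h=1/L^2$ and $\eta=0$.
If $B=0$ one can take $\eta=1/L^2$.
If $\NS(X)=\bb ZL$ we take $h=L^2$ and $\eta=2$.
Writing $a_+=\max\{a,0\}$, we put
\[
\theta=\max\{1,-q/h\},\qquad \gamma=\max\{h,\,(q+\eta r)/\theta\},
\]
\begin{align*}
T_0&=2+\frac{r^2}{\max\{q,h\}},&
T_1&=2+\frac{(2r^2+q-\gamma)_+^2}{4r^2\gamma},\\
T_2&=\frac qh\Bigl(2+\frac{(r-\eta/2)^2}{\max\{q,\,h+\eta r\}}\Bigr),&
T_3&=\frac{q(q+8)}{4h}.
\end{align*}
Note that $\theta=1$ if $q\geq0$ or $\NS(X)=\bb ZL$.

\begin{lem}\label{cases}
Let $w\in\mca W(v)$.

$(1)$ If $\ell>0$, then $\Omega\leq T_1$.

$(2)$ If $\ell=0$, then $v$ is of torsion type and $\Omega\leq T_0$.

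$(3)$ If $\ell<0$ and $p<0$, then $q>0$ and $\Omega\leq T_2$.

$(4)$ If $\ell<0$ and $p\geq0$, then $q>0$ and $\Omega\leq T_3$.
\end{lem}

\begin{proof}
If $\eta>0$, then $b$ and $2p$ lie in $\eta\bb Z$.
So $|\ell|\geq\eta$ whenever $\ell\neq0$.

Assume $\ell>0$.
Since $\theta\geq1$ and $\theta k^2\geq-q$, the equality (\ref{id1}) gives
\[
\theta j^2k^2\geq k^2-(j^2-1)q=q+r\ell\geq q+\eta r .
\]
Together with $k^2\geq h$ this shows $j^2k^2\geq\gamma$.
Suppose first that $j=1$ or $q\leq0$.
Then $q+r\ell\geq k^2\geq h$, and hence $q+r\ell\geq\gamma$.
Therefore $0<br-\ell\leq(2r^2+q-\gamma)/r$, and (\ref{id3}) gives $\Omega\leq T_1$.
Suppose next that $j\geq2$ and $q>0$.
Then (\ref{id3}) gives $\Omega\leq\frac12+r^2/\gamma$, while
\[
T_1\geq2+\frac1\gamma\Bigl(r-\frac{\gamma}{2r}\Bigr)_+^2\geq2+\frac{r^2-\gamma}{\gamma}=1+\frac{r^2}{\gamma}.
\]
This proves (1).

Assume $\ell=0$.
Then $b>0$ and $k^2=j^2q$, so $v$ is of torsion type.
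Moreover $j^2k^2\geq\max\{q,h\}$, and (2) follows from (\ref{id3}).

Assume $\ell<0$.
Then $j^2q=k^2-r\ell\geq h+\eta r$.
So $q>0$ and $j^2q\geq\max\{q,h+\eta r\}$.
If $p<0$, then $0<-2jp=br+\ell\leq2r-\eta$.
Hence
\[
\Omega=\frac{p^2+bq}{k^2}\leq\frac1h\Bigl(\frac{(r-\eta/2)^2}{j^2}+2q\Bigr)\leq T_2 .
\]
This proves (3).

Finally let $\ell<0$ and $p\geq0$.
Put $u=v-w$ and $p'=Q(v,u)=I(v)I(u)-\Omega rr_u$.
If $r_u\leq0$, then clearly $p'>0$.
If $r_u>0$, then $rp'=r_uq+kI(v)>0$ by (\ref{id2}) and (\ref{QI}).
Since $p+p'=q$, one of $p$ and $p'$ lies in $[0,q/2]$.
Now $\Omega k^2=p^2-qQ(w)=p'^2-qQ(u)$, and $Q(w),Q(u)\geq-2$.
So $\Omega h\leq q^2/4+2q$, which is (4).
\end{proof}

\begin{thm}\label{main}
Let $(X,L)$ be any polarized K3 surface and let $v$ be any Mukai vector with $r>0$ and $v^2\geq-2$.
Put
\[
T(v)=\begin{cases}\max\{T_1,T_2,T_3\}&\text{if $v$ is not of torsion type,}\\
\max\{T_0,T_1,T_2,T_3\}&\text{if $v$ is of torsion type.}\end{cases}
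\]
Then $\tau(v)\leq T(v)$ and $\tau^\vee(v)\leq T(v)$.
Hence the following hold for $(x,y)\in R_{T(v)}$, and in particular whenever $\omega^2>T(v)$.

$(1)$ If $x<\mu$, the $\sigma_{x,y}$-stable objects of the heart with Mukai vector $v$ are exactly the $(B,L)$-twisted stable sheaves with Mukai vector $v$.

$(2)$ If $x>\mu$, every $\mu_L$-stable locally free sheaf with Mukai vector $v$ is $\sigma_{x,y}$-stable.
\end{thm}

\begin{proof}
Lemma \ref{cases} gives $\tau(v)\leq T(v)$.
Changing the signs of $\delta$ and $B$ preserves $r$, $q$, $h$, $\eta$ and the property of being of torsion type.
So $\tau^\vee(v)\leq T(v)$ as well.
The rest is Proposition \ref{tau}.
\end{proof}

For fixed $q$, $h$ and $\eta>0$, the numbers $T_1$, $T_2$ and $T_3$ grow at most linearly in $r$.
If $\NS(X)=\bb ZL$, $q\leq0$ and $2r^2\leq L^2$, then $T(v)=2$, which is the bound of \cite[Theorem 1.2]{Kaw0}.

The regions of \cite{Kaw} also contain points with $\omega^2\leq2$ near the line $x=\mu$.
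We cover these by refining the computation of \cite[Lemma 4.2]{Kaw}.

\begin{prop}\label{parabola}
The assertions $(1)$ and $(2)$ of Theorem \ref{main} also hold for all $\sigma_{x,y}\in V(X)$ with
\[
\frac{\omega^2}{2}\geq\frac{r|\mu-x|}{\sqrt h}\,C,\qquad
C=\max\Bigl\{1,\ 1+\frac{q}{2r^2},\ \frac{q+2}{2r}\Bigr\}.
\]
\end{prop}

\begin{proof}
By duality we may assume $x<\mu$.
Suppose that $w$ destabilizes $v$.
Put $\Lambda=m_v-rx$ and $\Lambda'=m_w-jx$.
Since $k=j\Lambda-r\Lambda'>0$, we have $j\geq1$ and $0<\Lambda'<\Lambda i/r$, where $i=\min\{j,r\}$.
By (\ref{ReZ}), the condition $N_w(1)\leq0$ reads
\[
k\Bigl(y^2+\frac{\Lambda\Lambda'}{jr}\Bigr)\leq\frac{b\Lambda}{j}+\frac{q\Lambda'}{r}.
\]
Thus $\sqrt h\,y^2<\Lambda(2/i+iq_+/r^2)$.
The last factor is convex in $i\in[1,r]$, so it is at most $2C$.
This contradicts the assumption, and Theorem \ref{criterion} (1) applies.
\end{proof}

Since $C\leq1+q_+/2r$, this contains \cite[Theorems 4.4 and 4.10]{Kaw} for $h=1/L^2$, and \cite[Corollaries 4.5 and 4.11]{Kaw} for $h=L^2$.

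\section{Sheaves of large rank and optimality}

From now on $B=0$.
We first improve Theorem \ref{main} for large rank, using the second equality in (\ref{id1}).
As before, the bounds obtained for $\tau(v)$ hold for $\tau^\vee(v)$ too.

\begin{thm}\label{large1}
Assume that $\NS(X)=\bb ZL$ and $r\geq2$, and that $q\leq0$ or $r\geq q^4$.

$(1)$ If $v$ is not of torsion type, then $\tau(v)\leq2+\dfrac{(r-1)^2}{2r+q}$.

$(2)$ If $v$ is of torsion type, then $\tau(v)\leq2+\dfrac{r^2}{q}$.
\end{thm}

\begin{proof}
Let $F$ be the bound in (1).
By Lemma \ref{cases} (2) it suffices to show $\Omega\leq F$ for $w\in\mca W(v)$ with $\ell\neq0$.
The number $T_1$ is a non-increasing function of $\gamma$.
It equals $F$ at $\gamma=2r+q$, and $\gamma\geq2r+q$.
This settles the case $\ell>0$.

Let $\ell<0$.
Then $q\geq2$ and $r\geq q^4\geq8q$, so
\[
F=\frac{(r+1)^2+2q}{2r+q}>\frac{8r}{17}>\frac{3r}{8}\geq\frac{q(q+8)}{8}\geq T_3 .
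\]
Hence we may assume $p<0$.
Then $br=-2jp-\ell>0$, so $b=2$.
Write $k^2=2D$ and $\ell=-2e$ with positive integers $D$ and $e$.
We have $-jp=r-e$, and (\ref{id1}) gives
\[
j^2q=2D+2re,\qquad D+e^2=j\,(jq/2+pe).
\]
The first equality shows $p^2<r^2/j^2<rq/2e$.
If $De\geq q$, then
\[
\Omega=\frac{p^2+2q}{2D}<\frac{rq}{4De}+q\leq\frac{3r}{8}<F .
\]
Suppose that $n=De\leq q-1$.
The second equality shows $j\leq D+e^2$.
Therefore
\[
r<\frac{j^2q}{2e}\leq\frac q2\Bigl(\frac{D^2}{e}+2De+e^3\Bigr)\leq\frac q2(n^2+2n+n^3)<q^4,
\]
which contradicts the assumption.
\end{proof}

Next we allow any Picard number.
We put
\[
(b_0,\ell_0)=\begin{cases}(2,\,2)&(L^2=2)\\ (2-1/L^2,\,1/L^2)&(L^2\geq4),\end{cases}
\qquad G=b_0+\frac{(b_0r-\ell_0)^2}{4(q+\ell_0r)} .
\]

\begin{thm}\label{large2}
There is a number $r_0$, depending only on $L^2$ and $q$, with the following property.
If $r\geq r_0$ and $v$ is not of torsion type, then $\tau(v)\leq G$.
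\end{thm}

\begin{proof}
We take $h=\eta=1/L^2$.
Then $q$, $b$, $p$ and $\ell$ lie in $\eta\bb Z$.
All implied constants below depend only on $L^2$ and $q$, and $r$ is large in terms of them.
Suppose that $w\in\mca W(v)$ has $\Omega>G$.
In particular $\Omega>r/3$.

If $p\geq0$, then $\ell\leq-br$ and $\ell<br$.
So $\ell<0$, and Lemma \ref{cases} (4) gives $\Omega=O(1)$.
Hence $p<0$.
It follows that $|\ell|<br$ and $0<b\leq2$.
Moreover $\ell\neq0$, since $v$ is not of torsion type.

By (\ref{id3}) we have $\Omega\leq2+4r^2/(j^2k^2)$, and so $j^2k^2=O(r)$.
Thus $j^2$ and $k^2$ are $O(r)$, and the first equality in (\ref{id1}) gives $\ell=O(1)$.
The second one gives $j\eta^2\leq bk^2+\ell^2$, that is, $j=O(k^2)$.
Hence $j^3=O(r)$ and $j^2q=O(r^{2/3})$.
Since $k^2=r\ell+j^2q$ is positive, we get $\ell>0$ and $k^2\geq\eta r/2$.
Therefore $j=O(1)$.
So $(b,j,\ell)$ lies in a finite set depending only on $L^2$ and $q$, and
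\[
\Omega=\frac{b}{j^2}+\frac{(br-\ell)^2}{4j^2(j^2q+r\ell)}=\frac{b^2}{4j^2\ell}\,r+O(1).
\]
For $(b,j,\ell)=(b_0,1,\ell_0)$ this is exactly $G$.
To reach a contradiction, it is enough to show that $b^2/(4j^2\ell)$ is strictly smaller for every other triple which can occur.

We have $b=\nu_w^2-w^2\leq\nu_w^2+2$.
If $b=2$, then $\nu_w=0$.
Then $p=\langle v,w\rangle$ is an integer and $\ell$ is even.
So $b^2/(4j^2\ell)\leq1/2$, with equality only for $(2,1,2)$.
If $b<2$, then $b\leq2-\eta$ and $\ell\geq\eta$.
This finishes the case $L^2\geq4$, where $(2-\eta)^2/4\eta>1/2$.

Let $L^2=2$.
Then $\nu_w^2=\delta_w^2-(L\delta_w)^2/2$ is $0$ or $-1/2$ modulo $2$, and $-2<\nu_w^2\leq0$.
If $\nu_w^2=-1/2$, then $2\nu_w$ is an integral $(-2)$-class orthogonal to the ample class $L$, which is impossible.
So $\nu_w=0$ and $b=-w^2=2$.
This finishes the proof.
\end{proof}

We turn to lower bounds.
Put $o=v(\mca O_X)=1\oplus0\oplus1$.
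If $m_v>0$, solving (\ref{circle}) for $w=o$ gives
\begin{equation}\label{Owall}
c_o=\frac{s-r}{m_v},\qquad\Omega_o=2+c_o^2 .
\end{equation}

\begin{lem}\label{lower}
Let $v=r\oplus nL\oplus s$ with $n>0$.
If $0\leq s\leq r$ or $r<s\leq q/2-r$, then
\[
\tau(v)\geq2+\frac{(r-s)^2}{q+2rs}.
\]
\end{lem}

\begin{proof}
Put $m=m_v$ and $c=c_o$.
Since $m^2=q+2rs$, the right hand side is $\Omega_o$.
The case $s=r$ is trivial.

Let $0\leq s<r$.
Then $I(o)=-c>0$ and $I(v-o)=m-(r-1)c>0$.
Also $(v-o)^2=q+2(r+s)-2\geq-2$.
So $o\in\mca W(v)$.

Let $r<s\leq q/2-r$ and put $w=v+o$.
Then $k_H(w)=m$, $c_w=c$ and $\Omega_w=\Omega_o$.
We have $w^2=q-2(r+s)-2\geq-2$ and $I(v-w)=c>0$.
Since $m^2>2rs>(r+1)(s-r)$, we also have $I(w)=m-(r+1)c>0$.
So $w\in\mca W(v)$.
\end{proof}

All the vectors in the next theorem satisfy (S) and have $\delta\in\bb ZL$.
By Proposition \ref{tau} (3), $\tau(v)$ is therefore the true threshold for them.

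\begin{thm}\label{sharp}
Let $q\geq-2$ be an even integer.

$(1)$ For every $r\geq1$ there are a K3 surface with $\NS(X)=\bb ZL$ and a vector $v$ of rank $r$ with $v^2=q$ and $\tau(v)=T(v)$.

$(2)$ Let $X$ be any K3 surface with $\NS(X)=\bb ZL$.
If $q/L^2$ is not the square of a positive integer, equality holds in Theorem \ref{large1} $(1)$ for infinitely many ranks.
Otherwise equality holds in Theorem \ref{large1} $(2)$ for infinitely many ranks.

$(3)$ Let $d\geq1$, and assume that $2dq$ is not the square of a positive integer.
Then there is a polarized K3 surface with $L^2=2d$ on which equality holds in Theorem \ref{large2} for infinitely many ranks.
\end{thm}

\begin{proof}
In each case (S) will follow from Lemma \ref{exist}.

We begin with (1).
If $(r,q)=(1,-2)$, then $v=o$ has $\tau(v)=T(v)=2$.
Otherwise put $s=\max\{1,q/2-r\}$, choose $X$ with $L^2=q+2rs$, and let $v=r\oplus L\oplus s$.
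Since $q<L^2$, the vector $v$ is not of torsion type.
We have $\gamma=h=L^2$.
By Lemma \ref{lower},
\[
\tau(v)\geq2+\frac{(r-s)^2}{h}=\frac{(r+s)^2+2q}{h}.
\]
On the other hand $T_1=2+(r-s)_+^2/h$ and $T_3=(q^2/4+2q)/h$, where $|q|/2\leq r+s$.
Also $T_2\leq0$ if $q\leq0$, and $T_2\leq((r-1)^2+2q)/h$ if $q>0$.
Hence $T(v)\leq\tau(v)$.

For (2) we apply Lemma \ref{lower} again.
In the first case we take $v=r\oplus nL\oplus1$ with $2r=n^2L^2-q$ and $n$ large.
In the second case we take $v=r\oplus nL\oplus0$ with $n^2L^2=q$, and $r$ large and prime to $n$.

For $d=1$ the assertion (3) follows from (2).
Let $d\geq2$.
Let $X$ be an elliptic K3 surface whose N\'eron--Severi lattice is generated by a section $e$ and the fibre class $f$.
Then $L=e+(d+1)f$ is ample, with $L^2=2d$ and $Lf=1$.
For a large integer $a\equiv1\pmod{2d}$ we put
\[
r=a^2-2dq,\qquad n=\frac{a-r}{2d},\qquad s=\frac{1-r}{4d}-n,\qquad v=r\oplus nL\oplus s .
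\]
These are integers because $r\equiv1\pmod{4d}$.
We have $2d\,v^2=(a-r)^2-4drs=a^2-r$, so $v^2=q$.
Since $r+4dn+4ds=1$, we have $\gcd(r,nL^2,s)=1$.
By the assumption on $2dq$, the vector $v$ is not of torsion type.

Take $w=v(\mca O_X(-f))=1\oplus(-f)\oplus1$ and $\eta=1/2d$.
Then $j=1$, $b=2-\eta$ and $k=a\sqrt\eta$.
So $k^2=q+\eta r$, and $\ell=\eta$ by (\ref{id1}).
Hence $\Omega_w=G$ by (\ref{id3}).
The equalities (\ref{id2}) show $I(w)>0$ and $I(v-w)>0$.
Finally $\langle v,w\rangle=p=-(br+\ell)/2$ is a negative integer, so $(v-w)^2\geq q\geq-2$.
Thus $w\in\mca W(v)$ and $\tau(v)=G$.
\end{proof}

The vectors $r\oplus nL\oplus1$ satisfy (S) on every polarized K3 surface.
By Lemma \ref{lower}, there is no surface on which a bound growing more slowly than $r$ can hold.

\section{First application}

We bound the positivity needed for the higher cohomology of every stable sheaf to vanish.
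For the general member of $M_L(v)$ and Picard number one, this problem is treated in \cite{CNY}.

\begin{thm}\label{vanish}
Let $E$ be a Gieseker stable torsion free sheaf on $(X,L)$ with $v(E)=v$ and $m_v>0$.
Let $T\geq\tau(v)$, for instance $T=T(v)$.
If $s-r>m_v\sqrt{T-2}$, then $H^1(X,E)=H^2(X,E)=0$.
\end{thm}

\begin{proof}
By stability $H^2(X,E)^*=\Hom(E,\mca O_X)=0$.
Put $x=c_o$ and $y=\sqrt{\Omega_o}$.
By (\ref{Owall}) we have $x>0$ and $y^2>T$.
Also $x<\mu$, because $m_v^2-r(s-r)=q+rs+r^2>0$.
Since $T(o)=2$, Proposition \ref{tau} and Theorem \ref{main} show that $E$ and $\mca O_X[1]$ are $\sigma_{x,y}$-stable objects of the heart.
By (\ref{wall}) both have phase $1/2$.
They are not isomorphic, so $H^1(X,E)^*=\Hom(E,\mca O_X[1])=0$.
\end{proof}

\begin{cor}\label{vanish2}
Assume $\NS(X)=\bb ZL$.
Let $E$ be a Gieseker stable sheaf of rank $r\geq2$ with $v(E)^2=-2$ and $c_1(E)$ ample.
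If $c_1(E)^2>2(r-1)(r+1)^2$, then $H^1(X,E)=0$.
\end{cor}

\begin{proof}
By Theorem \ref{large1} we can take $T=(r+3)/2$.
With $m=m_v$ we have $(s-r)/m=(m^2-2r^2+2)/(2rm)$.
This is increasing in $m$, and it equals $\sqrt{T-2}$ when $m^2=2(r-1)(r+1)^2$.
\end{proof}

\begin{ex}\label{tangent}
Let $\NS(X)=\bb ZL$ with $L^2=2r-2$, and let $\varphi:X\to\bb P^r$ be the morphism given by $|L|$.
The bundle $E=\varphi^*T_{\bb P^r}$ is $\mu$-stable by \cite[Theorem 1]{Cam}.
The Euler sequence shows $v(E)^2=-2$, $c_1(E)^2=2(r-1)(r+1)^2$ and $H^1(X,E)\cong H^2(X,\mca O_X)\neq0$.
So Corollary \ref{vanish2} is sharp for every $r\geq2$.
\end{ex}

\section{Second application}

Feyzbakhsh \cite{Fey} showed how a bound on the walls leads to a restriction theorem.
We insert our bounds into her argument.
For fixed $(X,L)$ and $q$, the numerical form of \cite[Theorem 1.1]{Fey} applies to curves in $|nL|$ with $n$ of order $r^2$.
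Below, $n$ of order $\sqrt r$ is enough unless $v$ is of torsion type.

\begin{thm}\label{restrict}
Let $E$ be a $\mu_L$-stable locally free sheaf with $v(E)=v$.
Let $T\geq\max\{\tau(v),\tau^\vee(v)\}$, for instance $T=T(v)$.
If $C\in|nL|$ is an integral curve with $C^2>4T+4q/r^2$, then $E|_C$ is stable.
\end{thm}

\begin{proof}
Tensoring by $L$ is an isometry of $\mca N(X)$ which translates the coordinate $x$.
So it preserves $q$, $\tau$ and $\tau^\vee$.
Put $x=\mu-\sqrt{C^2}/2$ and $y^2=C^2/4-q/r^2>T$.
By Proposition \ref{tau}, $E$ and $E(-C)[1]$ are $\sigma_{x,y}$-stable objects of the heart.
By (\ref{ReZ}) both have phase $1/2$.
Hence their extension $E|_C$ is an object of length two in $\mca P(1/2)$.

Let $0\neq F\subsetneq E|_C$ be a subsheaf.
It is a subobject in the heart, so its phase is at most $1/2$.
If the phase were $1/2$, then $F$ would be isomorphic to $E$ or to $E(-C)[1]$.
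This is impossible because $F$ is torsion.
By (\ref{Z}) we have $Z_{x,y}(F)=-\chi(F)+(x+\sqrt{-1}y)m_F$.
So the strict inequality of phases says that $\chi(F)/m_F<\chi(E|_C)/m_{E|_C}$.
This is the stability of $E|_C$.
\end{proof}

\begin{cor}
Assume $\NS(X)=\bb ZL$.
Let $E$ be a $\mu$-stable locally free sheaf of rank $r\geq2$ whose Mukai vector $v$ is not of torsion type.
Assume $v^2\leq0$ or $r\geq(v^2)^4$.
Then $E|_C$ is stable for every integral curve $C\subset X$ of arithmetic genus at least $r+4$.
\end{cor}

\begin{proof}
We have $C^2\geq2r+6$.
By Theorem \ref{large1} we can take $T=2+(r-1)^2/(2r+q)$.
If $q=-2$, then $4T+4q/r^2=2r+6-8/r^2$.
If $q\geq0$, then $8q\leq r$ and $4T+4q/r^2\leq2r+4+5/(2r)$.
In both cases Theorem \ref{restrict} applies.
\end{proof}

The number $r+4$ cannot be replaced by $r$.
Indeed, in Example \ref{tangent} a smooth curve $C\in|L|$ has genus $r$, and $E|_C$ has the quotient $L|_C$, whose slope is smaller than that of $E|_C$.

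\end{document}
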